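\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Bell}{\boldsymbol{B}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\av}[2]{\langle {#1}\rangle_{{}_{#2}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The moment problem for $\BMO$\\ and Bellman functions of many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve extremal problems on the unit ball of $\BMO$ of an interval with any finite number of integral constraints. If the data form a Chebyshev system, then the optimizer is unique up to rearrangement, is composed of a prescribed number of constant and logarithmic pieces, and does not depend on the functional. For more general data, the problem reduces to a finite-dimensional one. The same holds for the Muckenhoupt and Gehring classes. As applications, we obtain sharp multiplicative inequalities with $\BMO$ that involve any number of Lebesgue norms, and the sharp constant for exponents below one.
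\end{abstract}

\section{Introduction}
Many estimates for $\BMO$ bound one integral of a function in terms of several others. We work on an interval $I$, write $\av{\vf}{J}$ for the average of $\vf$ over $J$, and use the quadratic norm
\[
\|\vf\|_{\BMO}^2=\sup_{J\subset I}\av{|\vf-\av{\vf}{J}|^2}{J},
\]
where $J$ runs over subintervals. A model example is the sharp multiplicative inequality of Stolyarov, Vasyunin, and Zatitskiy~\cite{SVZ}:
\begin{equation}\label{Mult}
\av{|\vf|^r}{I}\leq\frac{\Gamma(r+1)}{\Gamma(p+1)}\av{|\vf|^p}{I}\|\vf\|_{\BMO}^{r-p},\qquad \av{\vf}{I}=0,\quad p\geq1,\quad r\geq\max(2,p).
\end{equation}
The range $1\leq p<r<2$ was settled in~\cite{VZZ}. All the information about such estimates is contained in the Bellman function
\begin{equation}\label{Bellman}
\Bell(x_1,\ldots,x_n)=\sup\Big\{\av{f(\vf)}{I}\colon \|\vf\|_{\BMO}\leq1,\ \av{f_i(\vf)}{I}=x_i,\ i=1,\ldots,n\Big\},
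\end{equation}
where $f_1(t)=t$, $f_2(t)=t^2$, and $f_3,\ldots,f_n,f$ are given. Its domain is the set of $x$ for which at least one such $\vf$ exists.

The case $n=2$ began with~\cite{SV1,SV2} and received a general theory in~\cite{Memoirs}. That theory was extended in~\cite{EMS} to other classes, including the Muckenhoupt weights. It constructs $\Bell$ from a foliation of its domain. For $n=3$, foliations were found for particular data in~\cite{SVZ,VZZ}, and the authors of~\cite{SVZ} point out how much harder the problem becomes beyond two variables. Abstract results on the locally concave functions behind these problems may be found in~\cite{SZ,SZ2,Dob}. We know of no general computation of $\Bell$ for $n\geq3$.

Without the $\BMO$ condition, \eqref{Bellman} is the classical moment problem. Its solution, due to Chebyshev, Markov, and Krein, is given by atomic measures called principal representations; see~\cite{KS,KN}. We show that there is a parallel theory for $\BMO$, valid for every $n$, in which atoms are replaced by certain blocks. The starting point is an elementary description of distributions by linear inequalities.

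\begin{Th}\label{DistrBMO}
A probability measure $\mu$ on $\R$ with mean $x_1$ is the distribution of a function with $\|\vf\|_{\BMO}\leq1$ if and only if its variance is at most one and
\begin{align}
\int_{t>u}(t-u)(t-u-2)\,d\mu(t)&\leq0\qquad\text{for all }u\geq x_1-1,\label{RightBMO}\\
\int_{t<u}(u-t)(u-t-2)\,d\mu(t)&\leq0\qquad\text{for all }u\leq x_1+1.\label{LeftBMO}
\end{align}
\end{Th}

We call such measures \emph{admissible}. A point $u$ is \emph{right tight} for $\mu$ if $u\geq x_1-1$ and \eqref{RightBMO} is an equality. \emph{Left tight} points are defined similarly, and a point of either kind is \emph{tight}. The connected components of $\supp\mu$ are called \emph{blocks}. An admissible measure is \emph{simple} if it has finitely many blocks, and each block either is a point or consists of tight points.

Simple measures are explicit. By Lemma~\ref{Shape} below, a block with endpoints $c_-\leq c_+$ has a center $c$ such that the restriction of $\mu$ to the block is
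\begin{equation}\label{Block}
C_-e^{t}\chi_{(c_-,c)}(t)\,dt+C_+e^{-t}\chi_{(c,c_+)}(t)\,dt+\text{atoms at }c_-,\ c,\ c_+.
\end{equation}
So the monotone function with distribution $\mu$ consists of finitely many constant and logarithmic pieces, like the optimizers in~\cite{SV2,Memoirs}. The \emph{index} of a simple measure is twice the number of its blocks, plus one if the support is unbounded above, plus one if it is unbounded below.

We always assume that the functions $f_3,\ldots,f_n,f$ are \emph{tame}: their second derivatives are locally absolutely continuous, and their third derivatives belong to $L^1(e^{-|t|}dt)$. Continuous functions $\psi_1,\ldots,\psi_m$ form a \emph{Chebyshev system} if $\det(\psi_i(u_j))>0$ whenever $u_1<\ldots<u_m$. Here is our main result.

\begin{Th}\label{Main}
Let $(f_3''',\ldots,f_n''')$ and $(f_3''',\ldots,f_n''',f''')$ be Chebyshev systems. For every $x$ in the domain of $\Bell$, there is exactly one simple measure $\mu_x$ such that
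\begin{enumerate}[\rm 1)]
\item $\int f_i\,d\mu_x=x_i$ for $i=1,\ldots,n$;
\item the index of $\mu_x$ is at most $n+1$, and in the case of equality the support is unbounded above.
\end{enumerate}
We have $\Bell(x)=\int f\,d\mu_x$. The optimizers at $x$ are exactly the functions with $\|\vf\|_{\BMO}\leq 1$ and distribution $\mu_x$. In particular, they do not depend on $f$.
\end{Th}

For example, the theorem applies to $f_i(t)=t^i$ and any tame $f\in C^{n+1}$ with $f^{(n+1)}>0$. For data that are not Chebyshev, we still bound the complexity of the optimizer. We say that a function \emph{changes sign at most $k$ times} if its domain splits into at most $k+1$ intervals on each of which it is either a.e.\ positive or a.e.\ negative.

\begin{Th}\label{General}
Suppose that every nontrivial linear combination of $f_3''',\ldots,f_n''',f'''$ changes sign at most $k$ times. Then, at every point of the domain, the supremum in~\eqref{Bellman} is attained at a function whose distribution is simple and has index at most $k+3$.
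\end{Th}

We prove these three theorems for a family of classes that also contains the Muckenhoupt and Gehring classes; see Theorems~\ref{Distr} and~\ref{Classes}. We give three applications to $\BMO$. The first is the sharp integral John--Nirenberg inequality with three prescribed moments; the case of two moments is~\cite{SV1}.

\begin{Cor}\label{Three}
Let $\|\vf\|_{\BMO}\leq1$, $\av{\vf}{I}=0$, and $\av{\vf^2}{I}=v$. Let $d\in[-1,1]$ be the root of the equation $3(2-v)d-d^3=\av{\vf^3}{I}$. Then, for $|\lambda|<1$,
\[
\av{e^{\lambda\vf}}{I}\leq e^{-\lambda d}\Big(1+\frac{2\lambda d+\lambda^2(v+d^2)}{2(1-\lambda^2)}\Big),\qquad
\av{\vf^4}{I}\leq12v-6(2-v)d^2+3d^4.
\]
Both bounds are attained for all possible values of the three moments.
\end{Cor}

The second is the sharp form of~\eqref{Mult} with any number of norms on the right-hand side.

\begin{Th}\label{Several}
Let $2<p_1<\ldots<p_m$, $\|\vf\|_{\BMO}\leq1$, and $\av{\vf}{I}=0$. There is exactly one even simple measure $\mu$ that has the same absolute moments of orders $2,p_1,\ldots,p_m$ as $\vf$, has index at most $2m+4$, and has unbounded support in the case of equality. For every $r>p_m$, the sharp inequality $\av{|\vf|^r}{I}\leq\int|t|^r\,d\mu$ holds.
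\end{Th}

The third covers the exponents left out in~\cite{SVZ,VZZ}.

\begin{Th}\label{Small}
Let $0<p<1$ and $p<r<\infty$. The best constant in the inequality $\av{|\vf|^r}{I}\leq C\av{|\vf|^p}{I}\|\vf\|_{\BMO}^{r-p}$, $\av{\vf}{I}=0$, equals $2^{r-p}$ if $r\leq2$. If $r>2$, it equals
\[
\max_{0\leq s\leq2}\frac{M_r(s)}{M_p(s)},\qquad M_q(s)=s^{q+1}+(2-s)\int_0^\infty(s+t)^qe^{-t}\,dt.
\]
\end{Th}

A few words about the tools are in order. The use of the rising sun lemma in Theorem~\ref{DistrBMO} goes back to Klemes~\cite{Klemes} and Korenovskii~\cite{Kor}. Two consequences of that theorem were known~\cite{SZ}: monotone rearrangement preserves the class, and distributions with the same two moments form a convex set. Counting sign changes is the classical method of~\cite{KS,KN}. The new point is that this count survives the continuum of constraints~\eqref{RightBMO} and~\eqref{LeftBMO}: a block costs exactly as much as an atom, both in the problem and in its dual. We construct no foliations.

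\begin{Rem}
All our results concern functions of one variable. We do not find sharp constants for $\BMO(\R^d)$ with $d\geq2$.
\end{Rem}

Section~\ref{S2} sets up the problem in its general form and describes simple measures. Section~\ref{S3} contains the proofs of Theorems~\ref{Main} and~\ref{General}, and Section~\ref{S4} treats the corresponding infimum. The applications are derived in Section~\ref{S5}.

\section{Optimization problem}\label{S2}
\subsection{The classes and their distributions}
Let $X\subset\R$ be an open interval, and let $g,h\in C^2(X)$ satisfy $g''>0$, $h''>0$, and $g<h$. Our class consists of the functions $\vf\colon I\to X$ such that $\vf$ and $g(\vf)$ are summable and
\begin{equation}\label{Class}
\av{g(\vf)}{J}\leq h(\av{\vf}{J})\qquad\text{for all subintervals }J\subset I.
\end{equation}
Their distributions are called admissible. Let $\ell_\lambda$ be the affine function tangent to $h$ at $\lambda$, and put $Q_\lambda=g-\ell_\lambda$. We make two assumptions.
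\begin{enumerate}[(C1)]
\item Each $Q_\lambda$ has two zeros $a(\lambda)<\lambda<b(\lambda)$, and both $a$ and $b$ map $X$ onto $X$.
\item Admissible measures whose means lie in a compact subset of $X$ form a weakly precompact family of probability measures on $X$, for which $t$ and $g(t)$ are uniformly integrable.
\end{enumerate}
Since $\partial_\lambda Q_\lambda(t)=-h''(\lambda)(t-\lambda)$, the functions $a$ and $b$ are $C^1$-smooth with positive derivatives.

The unit ball of $\BMO$ corresponds to $X=\R$, $g=t^2$, $h=t^2+1$. Here $a(\lambda)=\lambda-1$ and $b(\lambda)=\lambda+1$, and (C2) follows from the John--Nirenberg inequality. For weights we take $X=(0,\infty)$ and a constant $C>1$:
\[
A_p\colon\ g=t^{-\frac1{p-1}},\ h=Cg;\qquad A_\infty\colon\ g=-\log t,\ h=g+\log C;\qquad \text{Gehring}\colon\ g=t^q,\ h=Cg,
\]
where $p,q>1$. In these cases $a$ and $b$ are linear, and (C2) follows from the usual self-improvement of these classes (see~\cite{Kor}).

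For $u\in X$, define the kernels
\[
K_u^+(t)=Q_\lambda(t)\chi_{\{t>u\}},\ \text{where }a(\lambda)=u;\qquad K_u^-(t)=Q_\lambda(t)\chi_{\{t<u\}},\ \text{where }b(\lambda)=u.
\]
Put $R_\mu(u)=-\int K_u^+\,d\mu$ and $L_\mu(u)=-\int K_u^-\,d\mu$. The next statement contains Theorem~\ref{DistrBMO}.

\begin{Th}\label{Distr}
Let $\mu$ be a probability measure on $X$ with finite moments $x_1=\int t\,d\mu$ and $x_2=\int g\,d\mu$. It is admissible if and only if $x_2\leq h(x_1)$ and
\begin{equation}\label{Constraints}
R_\mu(u)\geq0\ \text{ for }u\geq a(x_1),\qquad L_\mu(u)\geq0\ \text{ for }u\leq b(x_1).
\end{equation}
In particular, admissible measures with a given mean form a convex set.
\end{Th}
\begin{proof}
Let $\vf$ satisfy~\eqref{Class}, and let $u=a(\lambda)$ with $\lambda\geq x_1$. By the rising sun lemma of F.~Riesz, there are disjoint intervals $J_j\subset I$ such that $\av{\vf}{J_j}=\lambda$ and $\vf\leq\lambda$ a.e.\ outside their union. We have $K_u^+\leq Q_\lambda$ everywhere and $K_u^+(t)\leq0$ for $t\leq\lambda$. Hence
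\[
\int_IK_u^+(\vf)\leq\sum_j\int_{J_j}Q_\lambda(\vf)=\sum_j|J_j|\big(\av{g(\vf)}{J_j}-h(\lambda)\big)\leq0.
\]
The inequality for $L_\mu$ is symmetric.

Conversely, let $\vf$ be the non-decreasing function with distribution $\mu$. It suffices to check~\eqref{Class} for compact $J$ in the interior of $I$. Since $\ell_\lambda\leq h$, we only need one $\lambda$ with $\int_JQ_\lambda(\vf)\leq0$. Write the essential infimum and supremum of $\vf$ on $J$ as $a(\lambda_1)$ and $b(\lambda_2)$. If $\lambda_2\leq\lambda_1$, then $Q_{\lambda_1}(\vf)\leq0$ on $J$.

Otherwise, $Q_\lambda(\vf)\geq0$ on $I\setminus J$ for all $\lambda\in[\lambda_1,\lambda_2]$. If $x_1\in[\lambda_1,\lambda_2]$, then
\[
\int_JQ_{x_1}(\vf)\leq\int_IQ_{x_1}(\vf)=|I|\big(x_2-h(x_1)\big)\leq0.
\]
If $x_1<\lambda_1$, then $\int_JQ_{\lambda_1}(\vf)\leq\int_IK^+_{a(\lambda_1)}(\vf)\leq0$. The case $x_1>\lambda_2$ is symmetric.
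\end{proof}

\subsection{Simple properties of the optimization problem}
Put $V(t,u)=g(t)-g(u)-g'(u)(t-u)\geq0$ and
\[
G_\mu(u)=\int_{t>u}V(t,u)\,d\mu(t),\qquad \tilde G_\mu(u)=\int_{t<u}V(t,u)\,d\mu(t).
\]
These functions are $C^1$-smooth, and
\begin{equation}\label{Derivative}
G_\mu'(u)=-g''(u)\int(t-u)_+\,d\mu(t),\qquad\tilde G_\mu'(u)=g''(u)\int(u-t)_+\,d\mu(t).
\end{equation}
For $\pm(t-u)>0$ we have $K_u^\pm(t)=V(t,u)-\kappa_\pm(u)|t-u|$, where $\kappa_\pm$ are positive continuous functions. With $\rho_\pm=\kappa_\pm/g''$, this gives
\begin{equation}\label{RL}
R_\mu=-G_\mu-\rho_+G_\mu',\qquad L_\mu=-\tilde G_\mu+\rho_-\tilde G_\mu'.
\end{equation}

Fix $t_0\in X$. Let $E(u)=\exp(-\int_{t_0}^u\rho_+^{-1})$ for $u\geq t_0$, and $E(u)=\exp(-\int_u^{t_0}\rho_-^{-1})$ for $u\leq t_0$. For an admissible measure, $G_\mu(u)+\tilde G_\mu(u)\leq h(x_1)-g(u)-g'(u)(x_1-u)$. Integrating the differential inequalities given by~\eqref{Constraints} and~\eqref{RL}, we obtain
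\begin{equation}\label{Envelope}
G_\mu(u)\leq CE(u)\ \text{ for }u\geq t_0,\qquad\tilde G_\mu(u)\leq CE(u)\ \text{ for }u\leq t_0,
\end{equation}
uniformly for $x_1$ in a compact subset of $X$.

We call $f\in C^2(X)$ tame if $f''/g''$ is locally absolutely continuous and $\D f=(f''/g'')'$ belongs to $L^1(E(u)\,du)$. For $\BMO$ we have $\rho_\pm=1$ and $\D f=f'''/2$, so this agrees with the earlier definition. Differentiating twice, one checks that
\[
f(t)=q(t)+\int_{t_0}^tV(t,u)\D f(u)\,du,
\]
where $q$ is a linear combination of $1$, $t$, and $g$. Therefore
\begin{equation}\label{Taylor}
\int f\,d\mu=\int q\,d\mu+\int_{u>t_0}G_\mu\,\D f-\int_{u<t_0}\tilde G_\mu\,\D f.
\end{equation}
If admissible measures $\mu$ and $\nu$ have the same moments $x_1,x_2$, then
\begin{equation}\label{Delta}
\int f\,d\nu-\int f\,d\mu=\int_X\Delta\,\D f,\qquad\text{where}\quad\Delta=G_\nu-G_\mu=\tilde G_\mu-\tilde G_\nu.
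\end{equation}
By~\eqref{Derivative}, $\Delta\equiv0$ only if $\nu=\mu$.

\begin{Le}\label{Compact}
A sequence of admissible measures $\mu_j$ whose means converge in $X$ has a subsequence converging weakly to an admissible measure $\mu$. Along it, $R_{\mu_j}\to R_\mu$ and $L_{\mu_j}\to L_\mu$ pointwise, and $\int f\,d\mu_j\to\int f\,d\mu$ for every tame $f$.
\end{Le}
\begin{proof}
By (C2), we may pass to the limit in $x_1$, $x_2$, $R$, $L$, $G$, and $\tilde G$. The limit is admissible by Theorem~\ref{Distr}. The last claim follows from~\eqref{Envelope}, \eqref{Taylor}, and dominated convergence.
\end{proof}

We define $\Bell$ by~\eqref{Bellman} with the class~\eqref{Class} in place of the unit ball, $f_1=t$, $f_2=g$, and tame $f_3,\ldots,f_n,f$. By Lemma~\ref{Compact}, the supremum is finite and attained. A point $u$ is right tight if $u\geq a(x_1)$ and $R_\mu(u)=0$, and left tight if $u\leq b(x_1)$ and $L_\mu(u)=0$. Simple measures are defined as before. The words ``unbounded above'' and ``unbounded below'' now mean that the support accumulates at the corresponding end of $X$.

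\begin{Th}\label{Classes}
Theorems~\textup{\ref{Main}} and~\textup{\ref{General}} hold for every class~\eqref{Class} satisfying \textup{(C1)} and \textup{(C2)}, with third derivatives replaced by $\D$.
\end{Th}

This is the form in which we prove them.

\subsection{Description of simple measures}
Let $\mu$ be admissible, $\alpha=\inf\supp\mu$, and $\beta=\sup\supp\mu$. A \emph{gap} is a component of $(\alpha,\beta)\setminus\supp\mu$. Each statement about right tight points below has a mirror image for left tight points.

\begin{Le}\label{Shape}
\begin{enumerate}[\rm 1)]
\item A right tight point $u$ with $a(x_1)<u<\beta$ belongs to $\supp\mu$. If $x_2<h(x_1)$, then $a(x_1)$ is not right tight.
\item If $\beta\in X$, then points slightly to the left of $\beta$ are not right tight.
\item A non-degenerate block of a simple measure consists of an interval of left tight points followed by an interval of right tight points; one of them may be absent. Inside these intervals, respectively,
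\begin{equation}\label{Density}
\frac{d}{d\lambda}\log\mu\{t<b(\lambda)\}=\frac1{b(\lambda)-\lambda},\qquad\frac{d}{d\lambda}\log\mu\{t>a(\lambda)\}=-\frac1{\lambda-a(\lambda)}.
\end{equation}
\end{enumerate}
\end{Le}

For $\BMO$, formulas~\eqref{Density} give~\eqref{Block}. For the classes of weights, they give power densities.

\begin{proof}
The function $r(\lambda)=R_\mu(a(\lambda))$ has one-sided derivatives
\begin{equation}\label{rprime}
r'_+(\lambda)=h''(\lambda)\int_{t>a(\lambda)}(t-\lambda)\,d\mu,\qquad r'_-(\lambda)=h''(\lambda)\int_{t\geq a(\lambda)}(t-\lambda)\,d\mu.
\end{equation}
While $a(\lambda)$ stays outside the support and below $\beta$, the quotient $r'/h''$ strictly decreases. So $r$ has no local minimum there. Also, $r(x_1)\geq-\int Q_{x_1}\,d\mu=h(x_1)-x_2$. This proves 1). If $u<\beta$ is close to $\beta$, then $K_u^+<0$ on $(u,\beta]$, which proves 2).

We turn to 3). We claim that an interior point $c$ of a block cannot be both left tight and a limit from the left of right tight points. Suppose that it is, and write $c=a(\lambda)=b(\lambda')$. Then $\lambda'\leq x_1<\lambda$ and $r(\lambda)=r'_-(\lambda)=0$. Hence the barycenter of $(t,g(t))$ with respect to $\mu|_{\{t\geq c\}}$ is $P=(\lambda,h(\lambda))$.

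Since $L_\mu(c)=0$, the barycenter $P'$ with respect to $\mu|_{\{t<c\}}$ lies on the graph of $\ell_{\lambda'}$. Since $L_\mu\geq0$ to the left of $c$, the analog of~\eqref{rprime} shows that the abscissa of $P'$ is at most $\lambda'$. The point $(x_1,x_2)$ lies on the open segment $P'P$, and $\lambda'\leq x_1<\lambda$. By strict convexity of $h$, it lies strictly above the graph of $h$. This contradiction proves the claim. Its mirror image holds as well.

Now suppose that $u<u'$ are interior points of a block, $u$ is right tight, and $u'$ is left tight. The infimum of the left tight points in $(u,u']$ violates the claim if it exceeds $u$, and violates its mirror image if it equals $u$. This gives the required splitting. Inside a right tight interval, \eqref{rprime} shows that $\mu$ has no atoms and $\int(t-a(\lambda))_+\,d\mu=(\lambda-a(\lambda))\mu\{t>a(\lambda)\}$. Differentiation gives the second formula in~\eqref{Density}. The first is symmetric.
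\end{proof}

\section{Solution to the optimization problem}\label{S3}
It is convenient to record signs by words in the letters $+$ and $-$. A \emph{subword} is obtained by deleting letters. The word $w(\mu)$ of a simple measure is formed from left to right as follows: write $+$ if the support is unbounded below, then write $-+$ for each gap, then write $-$ if the support is unbounded above. This word is alternating, and its length equals the index minus two.

\subsection{Comparison with a simple measure}
\begin{St}\label{Primal}
Let $\mu$ be simple, let $\nu$ be admissible with the same moments $x_1,x_2$, and let $\Delta=G_\nu-G_\mu$. If the values $\Delta(u_1),\ldots,\Delta(u_l)$, $u_1<\ldots<u_l$, are non-zero and alternate in sign, then their signs form a subword of $w(\mu)$.
\end{St}
\begin{proof}
We collect three properties of $\Delta$.
\begin{enumerate}[(i)]
\item At a right tight point of $\mu$ we have $R_\nu-R_\mu\geq0$, that is, $\rho_+\Delta'\leq-\Delta$. At a left tight point, $\rho_-\Delta'\leq\Delta$.
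\item To the left of $\supp\mu$ we have $\Delta=-\tilde G_\nu\leq0$, and to the right $\Delta=G_\nu\geq0$. In both places $\Delta'\leq0$.
\item On a gap of $\mu$, the function $\Delta'/g''$ is concave by~\eqref{Derivative}. So the set $\{\Delta'>0\}$ meets each gap in an interval, possibly empty.
\end{enumerate}

Call a pair $u<u'$ \emph{rising} if $\Delta(u)\leq0\leq\Delta(u')$ and at least one inequality is strict. Then $(u,u')$ contains a point that lies in a gap and at which $\Delta'>0$. Indeed, otherwise (i) and (ii) give $\Delta'\leq C|\Delta|$ on $(u,u')$ outside finitely many points. By Gronwall's inequality, each of the relations $\Delta\leq0$ and $\Delta<0$ then passes from $u$ to $u'$, which is impossible.

If $\Delta(u_1)>0$ and $\supp\mu$ is bounded below, add to our sequence a first point to the left of the support and label it $-$. If $\Delta(u_l)<0$ and $\supp\mu$ is bounded above, add a last point to the right of the support and label it $+$. By (ii), each occurrence of $-+$ in the extended word corresponds to a rising pair. Between two consecutive occurrences, $\Delta$ passes from a positive value to a negative one, so $\Delta'<0$ somewhere. By (iii), different occurrences therefore use different gaps.

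Thus the number of occurrences of $-+$ is at most the number of gaps. The extended word begins with $+$ only if the support is unbounded below, and ends with $-$ only if it is unbounded above. Hence it is a subword of $w(\mu)$.
\end{proof}

\subsection{Optimizers with bounded values}
In this subsection and the next, the data satisfy the hypothesis of Theorem~\ref{General}, with $\D$ in place of the third derivative. The \emph{sign word} of a function with finitely many sign changes is the alternating list of its signs.

Fix $x_1$ and an interval $Y=[A,B]\subset X$ with $A<a(x_1)$ and $B>b(x_1)$. Put
\[
Y_+=\big[a(x_1),a(b^{-1}(B))\big],\qquad Y_-=\big[b(a^{-1}(A)),b(x_1)\big].
\]
These intervals lie in $(A,B)$. For a measure on $Y$, it suffices to check $R\geq0$ on $Y_+$ and $L\geq0$ on $Y_-$, since the remaining kernels in~\eqref{Constraints} are non-positive on $Y$. Call an admissible measure with mean $x_1$ \emph{strict} if its support is $Y$, $x_2<h(x_1)$, $R>0$ on $Y_+$, and $L>0$ on $Y_-$.

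Strict measures exist. Take the probability measure on $Y$ with density $C_\pm e^{-N|t-x_1|}$ on the two sides of $x_1$, where $C_\pm$ are chosen so that the mean is $x_1$. For $u\in Y_+$ put $u'=\max(u,x_1)$. There are $c,\delta>0$, independent of $u$, such that $u'+2\delta\leq B$, $K_u^+\leq0$ on $[u,u'+2\delta]$, and $K_u^+(t)\leq-c(t-u')$ on $[u',u'+\delta]$. Hence, for large $N$,
\[
R(u)\geq C_+e^{-N(u'-x_1)}\big(\tfrac c2N^{-2}-O(e^{-2N\delta})\big)>0.
\]
The same applies to $L$. Finally, $x_2\to g(x_1)<h(x_1)$ as $N\to\infty$.

The \emph{reduced word} of a simple measure on $Y$ is obtained by writing $-+$ for each gap, omitting the $-$ if the gap starts at $A$, and omitting the $+$ if it ends at $B$.

\begin{St}\label{Dual}
Let $\nu$ be strict, and let $\mu$ maximize $\int f\,d\mu$ among admissible measures on $Y$ with the same moments $x_1,\ldots,x_n$ as $\nu$. Then $\mu$ is simple. Its reduced word is a subword of the sign word of $-\D(f+\sum_{i=3}^nc_if_i)$ for some reals $c_i$.
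\end{St}
\begin{proof}
Put $f_0=1$ and $x_0=1$. In $\R\times\R^{n+1}\times C(Y_+)\times C(Y_-)$, consider the convex cone of the elements
\[
\Big(\int f\,d\sigma-s,\ \Big(\int f_i\,d\sigma\Big)_{i=0}^n,\ R_\sigma-s_+,\ L_\sigma-s_-\Big),
\]
where $\sigma$ is a finite non-negative measure on $Y$, $s\geq0$, and $s_\pm$ are non-negative continuous functions. The cone has non-empty interior because $f_0,\ldots,f_n$ are linearly independent on $Y$. By maximality, $(\int f\,d\mu,(x_i),0,0)$ is a boundary point.

A supporting functional at this point consists of numbers $c\geq0$, $c_0,\ldots,c_n$ and non-negative measures $\sigma_\pm$ on $Y_\pm$, not all zero. Put $\Phi=cf+\sum_{i=0}^nc_if_i$. Then $\int\Phi\,d\mu=0$, and testing the functional on Dirac measures gives
\[
W(t):=-\Phi(t)+\int K_u^+(t)\,d\sigma_+(u)+\int K_u^-(t)\,d\sigma_-(u)\geq0,\qquad t\in Y.
\]
Suppose that $c=0$. Then $\int\Phi\,d\nu=0$, so $0\leq\int W\,d\nu=-\int R_\nu\,d\sigma_+-\int L_\nu\,d\sigma_-$. Since $\nu$ is strict, $\sigma_\pm=0$ and $\Phi=0$ on $Y$. So all the multipliers vanish, which is false. Thus we may take $c=1$. Integrating $W$ against $\mu$, we see that $W=0$ on $\supp\mu$, that $\sigma_+$ is supported on right tight points, and that $\sigma_-$ is supported on left tight points.

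In the sense of distributions on $(A,B)$,
\begin{equation}\label{Wpp}
W''=g''H-\kappa_+\sigma_+-\kappa_-\sigma_-,\qquad H(t)=-\frac{\Phi''(t)}{g''(t)}+\sigma_+([A,t))+\sigma_-((t,B]).
\end{equation}
The function $H$ is bounded, so $W'$ can only jump downwards. A point of $\supp\mu\cap(A,B)$ is a minimum of $W$. Hence $W$ is differentiable there and $W'=0$.

On an open interval free of $\sigma_\pm$, we have $W''=g''H$ and $H'=-\D\Phi$. In particular, $W$ cannot vanish identically on such an interval. It follows that every non-degenerate block lies in $\supp\sigma_+\cup\supp\sigma_-$, and so consists of tight points.

Let $(p,q)$ be a gap. By part 1) of Lemma~\ref{Shape}, it is free of $\sigma_\pm$. Since $W(p)=W(q)=0$, $W\geq0$, and $W\not\equiv0$ on the gap, there are $s_1<s_2$ in it with $W'(s_1)>0>W'(s_2)$. So $H(s)<0$ for some $s\in(s_1,s_2)$.
\begin{itemize}
\item If $p>A$, then $W'(p)=0$, so $H>0$ somewhere in $(p,s_1)$. Thus $-\D\Phi<0$ on a subset of $(p,s)$ of positive measure.
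\item If $q<B$, then likewise $H>0$ somewhere in $(s_2,q)$. Thus $-\D\Phi>0$ on a subset of $(s,q)$ of positive measure.
\end{itemize}
So the letters of each gap are realized, in order, as signs of $-\D\Phi$ within that gap. In particular, there are finitely many gaps, and the proposition follows.
\end{proof}

\subsection{Passage to the limit}
\begin{St}\label{Limit}
For every admissible $\nu$, there is a simple measure $\mu$ with the same moments $x_1,\ldots,x_n$ such that $\int f\,d\mu\geq\int f\,d\nu$ and $w(\mu)$ is a subword of the sign word of $-\D(f+\sum_{i=3}^nc_if_i)$ for some reals $c_i$. In the case of $\BMO$, if $\nu$ and $f_3,\ldots,f_n,f$ are even, then $\mu$ may be chosen even.
\end{St}
\begin{proof}
Take the monotone function on $(0,1)$ with distribution $\nu$. It belongs to the class by the proof of Theorem~\ref{Distr}. Its restriction to $[1/j,1-1/j]$ has an admissible compactly supported distribution. Choose intervals $Y_j=[A_j,B_j]$ as in the previous subsection that contain these supports and exhaust $X$. Mix the $j$th distribution with a strict measure on $Y_j$ that has the same mean, giving the latter the weight $1/j$. We obtain strict measures $\nu_j\to\nu$.

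Let $\mu_j$ be the corresponding maximizers from Proposition~\ref{Dual}. Their reduced words have at most $k+1$ letters. Passing to a subsequence, we may assume that the reduced word and the number of blocks do not depend on $j$, that the endpoints of the blocks converge (possibly to the ends of $X$), and that $\mu_j\to\mu$ weakly. By Lemma~\ref{Compact}, $\mu$ is admissible, has the required moments, and satisfies $\int f\,d\mu\geq\int f\,d\nu$.

Let $\alpha=\inf\supp\mu$ and $\beta=\sup\supp\mu$. The support of $\mu$ lies in the union of the limit blocks. An interior point of a limit block is tight for all $\mu_j$ with large $j$, and hence for $\mu$. By part 1) of Lemma~\ref{Shape}, all such points in $(\alpha,\beta)$ belong to $\supp\mu$; the two possible exceptions $a(x_1)$ and $b(x_1)$ are covered because the support is closed. Therefore $\mu$ is simple.

It also follows that each gap of $\mu$ contains the limit of a gap of $\mu_j$. For large $j$, the endpoints of the latter differ from $A_j$ and $B_j$, so it contributes $-+$ to the reduced word.

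Suppose that $\supp\mu$ is unbounded above. Then $\beta_j=\max\supp\mu_j$ tends to the right end of $X$. For large $j$, the points slightly to the left of $\beta_j$ are not left tight, since they exceed $b(\int t\,d\mu_j)$. They are not right tight by part 2) of Lemma~\ref{Shape}. So $\beta_j$ is the right endpoint of a gap, which comes after all the gaps used above. The left endpoint of this gap does not tend to the left end of $X$, because the measures $\mu_j$ converge to a probability measure on $X$. So this gap contributes the letter $-$. Symmetrically, if $\supp\mu$ is unbounded below, the first gap of $\mu_j$ contributes the letter $+$. Hence $w(\mu)$ is a subword of the reduced word of $\mu_j$.

In the even case, choose $Y_j$ symmetric and $\nu_j$ even. By convexity, the symmetrization of a maximizer is again a maximizer, so $\mu_j$ may be taken even.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{General}}]
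Apply Proposition~\ref{Limit} to the distribution of an optimizer. The word $w(\mu)$ has at most $k+1$ letters, so the index of $\mu$ is at most $k+3$.
\end{proof}

\subsection{Chebyshev systems}
We recall two classical facts (see~\cite{KS}).

\begin{Le}\label{Cheb}
Let $(\psi_1,\ldots,\psi_m)$ and $(\psi_1,\ldots,\psi_{m+1})$ be Chebyshev systems on an open interval.
\begin{enumerate}[\rm 1)]
\item A nontrivial combination of $\psi_1,\ldots,\psi_{m+1}$ has at most $m$ zeros. If $\psi_{m+1}+\sum_{i\leq m}c_i\psi_i$ has $m$ zeros, then it is positive to the right of them.
\item Let $\Delta\not\equiv0$ be continuous, let all $\Delta\psi_i$ be summable, and let $\int\Delta\psi_i=0$ for $i\leq m$. Then $\Delta$ takes alternating signs at some $m+1$ points. If it does not do so at any $m+2$ points, then $\int\Delta\psi_{m+1}$ is non-zero and has the last of these signs.
\end{enumerate}
\end{Le}
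\begin{proof}
Statement 1) follows from the definition and Cramer's rule. For 2), suppose that the interval is split into $l$ consecutive intervals $J_j$, where $l=m$ or $l=m+1$, on each of which $\Delta$ keeps its sign and is not identically zero. By multilinearity, the matrix $\big(\int_{J_j}|\Delta|\psi_i\big)_{i,j\leq l}$ has positive determinant. If $\Delta$ does not alternate at $m+1$ points, there is such a splitting with $l=m$, which contradicts the orthogonality. For $l=m+1$, the claim about the sign is Cramer's rule.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{Main}}]
We use Lemma~\ref{Cheb} with $m=n-2$ and the system $\D f_3,\ldots,\D f_n,\D f$. By part 1), the sign word of $-\D(f+\sum c_if_i)$ has at most $n-1$ letters, and it ends with $-$ in the case of equality. By Proposition~\ref{Limit}, there is a simple measure $\mu$ with moments $x$ whose word has the same property. This is exactly condition 2) of the theorem.

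Let $\mu$ be any simple measure satisfying 1) and 2), and let $\nu\ne\mu$ be admissible with the same moments. By~\eqref{Delta}, the function $\Delta\not\equiv0$ is orthogonal to $\D f_3,\ldots,\D f_n$. So it takes alternating signs at $n-1$ points. By Proposition~\ref{Primal}, these signs form the whole word $w(\mu)$, and no longer alternation exists. Thus the last sign is $-$, and
\[
\int f\,d\nu-\int f\,d\mu=\int\Delta\,\D f<0.
\]
Hence $\mu$ is the unique maximizer. In particular, conditions 1) and 2) determine it.
\end{proof}

\section{Lower Bellman function}\label{S4}
Let $\Bell^{\min}$ be defined by~\eqref{Bellman} with the infimum in place of the supremum. We apply Proposition~\ref{Limit} to $-f$. A word of maximal length now ends with $+$, and the preceding proof gives the following statement for every class~\eqref{Class} satisfying (C1) and (C2).

\begin{Th}\label{Lower}
Under the assumptions of Theorem~\textup{\ref{Main}}, there is exactly one simple measure $\mu_x^{\min}$ with moments $x$ whose index is at most $n+1$ and whose support is bounded above in the case of equality. It is the unique minimizer, and $\Bell^{\min}(x)=\int f\,d\mu_x^{\min}$.
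\end{Th}

By convexity, the possible values of $\av{f(\vf)}{I}$ fill the segment $[\Bell^{\min}(x),\Bell(x)]$. Thus, if all initial parts of the system $\D f_3,\D f_4,\ldots$ are Chebyshev, Theorems~\ref{Main} and~\ref{Lower} describe the domain of $\Bell$ by induction on $n$. In other words, they decide which vectors $x$ are the moments of a function from the class.

\section{Extracting the constants}\label{S5}
In this section we return to $\BMO$.

\begin{proof}[Proof of Corollary~\textup{\ref{Three}}]
We take $n=3$ and $f_3=t^3$. Theorem~\ref{Main} applies to $f=t^4$ and to $f=e^{\lambda t}$, $0<|\lambda|<1$, since $f'''$ strictly increases. Condition 2) leaves room for only one block. By Lemma~\ref{Shape},
\[
\mu_x=(1-\theta_+-\theta_-)\delta_c+\theta_+e^{c-t}\chi_{\{t>c\}}\,dt+\theta_-e^{t-c}\chi_{\{t<c\}}\,dt.
\]
Put $d=\theta_+-\theta_-\in[-1,1]$. The first four moments of $t-c$ are $d$, $2(\theta_++\theta_-)$, $6d$, and $24(\theta_++\theta_-)$. The constraints give $c=-d$, $2(\theta_++\theta_-)=v+d^2$, and $\av{\vf^3}{I}=3(2-v)d-d^3$. The last expression strictly increases in $d\in[-1,1]$. It remains to integrate $t^4$ and $e^{\lambda t}$ against $\mu_x$.
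\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{Several}}]
The symmetrization $\nu$ of the distribution of $\vf$ is admissible and has the same absolute moments. Take $f_{i+2}=|t|^{p_i}$ and $f=|t|^r$. The function $\D|t|^p$ is a positive multiple of $\sign t\,|t|^{p-3}$, and the functions $u^{p_1-3},\ldots,u^{p_m-3},u^{r-3}$ form a Chebyshev system on $(0,\infty)$, as do the first $m$ of them. So every nontrivial combination changes sign at most $2m+1$ times on $\R$. Moreover, the sign word of $-\D(f+\sum c_if_i)$ ends with $-$. Proposition~\ref{Limit} provides an even simple measure $\mu$ with the stated properties.

Let $\mu$ be any such measure, and let $\nu\neq\mu$ be even and admissible with the same moments. Then $\Delta$ is odd and is orthogonal on $(0,\infty)$ to all $u^{p_i-3}$. By Lemma~\ref{Cheb}, it takes alternating signs at $m+1$ points of $(0,\infty)$, and hence at $2m+2$ points of $\R$. By Proposition~\ref{Primal}, these signs form the whole word $w(\mu)$, which then ends with $-$. So $\int_0^\infty u^{r-3}\Delta<0$, that is, $\int|t|^r\,d\nu<\int|t|^r\,d\mu$. This gives both the inequality and the uniqueness. Equality holds for the monotone function with distribution $\mu$.
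\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{Small}}]
Let $\vf\not\equiv0$, $\|\vf\|_{\BMO}\leq1$, and $\av{\vf}{I}=0$. Let $\nu$ be the distribution of $|\vf|$ restricted to $(0,\infty)$, and put $m_q=\int t^q\,d\nu$. Adding~\eqref{RightBMO} at $u$ and~\eqref{LeftBMO} at $-u$, we get $R_\nu\geq0$ on $[0,\infty)$. At $u=0$ this reads $m_2\leq2m_1$. By H\"older's inequality,
\begin{equation}\label{Holder}
m_1^{2-p}\leq m_p\,m_2^{1-p}.
\end{equation}
Hence $m_2\leq2^{2-p}m_p$. Another application of H\"older's inequality gives $m_r\leq2^{r-p}m_p$ for $p<r\leq2$.

Let $r>2$. Multiplying $\vf$ by a constant slightly less than one, we may assume that $m_2<2m_1$. For $0<s\leq m_2/m_1$, put
\[
\mu_s=\theta\delta_s+ce^{s-t}\chi_{\{t>s\}}\,dt,\qquad c=\frac{m_2-sm_1}{s+2},\quad \theta s=m_1-c(s+1).
\]
The moments of $\mu_s$ of orders one and two are $m_1$ and $m_2$. Since $\theta s(2-s)-cs^2=2m_1-m_2>0$, the measure $\mu_s$ is a non-negative combination of $\delta_s$ and
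\[
\omega_s=s\delta_s+(2-s)e^{s-t}\chi_{\{t>s\}}\,dt.
\]
At $s=m_2/m_1$, the $p$th moment of $\mu_s$ is at most $m_p$ by~\eqref{Holder}. As $s\to0$, it tends to infinity, because $\theta s\to m_1-m_2/2>0$. Fix $s$ for which it equals $m_p$.

The function $\Delta=G_\nu-G_{\mu_s}$ satisfies $\Delta(0)=\Delta'(0)=0$. Its derivative is concave on $[0,s]$, and $\Delta'\leq-\Delta$ on $[s,\infty)$, where $R_{\mu_s}=0$. So there is $z\in[0,\infty]$ such that $\Delta\geq0$ before $z$ and $\Delta\leq0$ after $z$. We use the identities
\[
\frac{2t^p}{p(1-p)(2-p)}=\int_0^\infty\big((t-u)_+^2-t^2+2tu\big)u^{p-3}\,du,\qquad
\frac{2t^r}{r(r-1)(r-2)}=\int_0^\infty(t-u)_+^2u^{r-3}\,du.
\]
The first gives $\int_0^\infty u^{p-3}\Delta=0$. If $z=\infty$, then $\Delta\equiv0$. Otherwise,
\[
\int_0^\infty u^{r-3}\Delta=\int_0^\infty u^{p-3}(u^{r-p}-z^{r-p})\Delta\leq0.
\]
In both cases, the second identity gives $m_r\leq\int t^r\,d\mu_s$. Since $\int t^q\,d\omega_s=M_q(s)$,
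\[
\frac{m_r}{m_p}\leq\max\Big(s^{r-p},\frac{M_r(s)}{M_p(s)}\Big).
\]
As $s^{r-p}\leq2^{r-p}=M_r(2)/M_p(2)$, the inequality is proved.

For sharpness, let $s\in[0,2]$. The function $R_{\omega_s}$ vanishes at $0$ and on $[s,\infty)$ and is concave on $[0,s]$, so it is non-negative on $[0,\infty)$. Let $\mu$ be the sum of $\eps\omega_s$, its reflection, and an atom at zero that makes the total mass one. For small $\eps$, its variance is less than one, and for $u\in[-1,0]$
\[
R_\mu(u)\geq(1-O(\eps))|u|(2-|u|)-O(\eps)|u|\geq0.
\]
By symmetry and Theorem~\ref{DistrBMO}, $\mu$ is admissible. For the corresponding function, $\av{|\vf|^r}{I}/\av{|\vf|^p}{I}=M_r(s)/M_p(s)$. The choice $s=2$ covers the case $r\leq2$.
\end{proof}

\end{document}
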